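\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[The Erd\H{o}s--R\'enyi bound for random subset sums]{The Erd\H{o}s--R\'enyi bound for random subset sums is sharp up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(N)$ be the smallest $k$ for which, in every abelian group of order $N$, the subset sums of a random $k$-element subset cover the group with probability at least $\frac12$. Erd\H{o}s and R\'enyi proved that $f(N)\le\log_2N+\log_2\log N+O(1)$, and Ma and Tang recently obtained, for prime $N$, a lower bound with half of this second-order term. We prove that
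\[
f(N)=\log_2N+\log_2\log N+O(1)
\]
for all $N$, which solves a problem of Ma and Tang. More precisely,
\[
\Bigl(\frac1{10}-o(1)\Bigr)N\log N\le 2^{f(N)}\le(2+o(1))N\log N.
\]
\end{abstract}

\maketitle

\section{Introduction}

For a subset $A$ of a finite abelian group $G$, let
\[
\Sigma(A):=\Bigl\{\sum_{x\in B}x:\ B\subseteq A\Bigr\}.
\]
Let $f(N)$ be the smallest $k$ such that, for every abelian group $G$ of order $N$, a uniformly random $k$-element subset $A\subseteq G$ satisfies $\PP(\Sigma(A)=G)\ge\frac12$. Clearly $f(N)\ge\log_2N$. In 1965, Erd\H{o}s and R\'enyi~\cite[Theorem~2]{ErRe65} showed that
\begin{equation}\label{eq:ER}
f(N)\le\log_2N+\log_2\log N+O(1).
\end{equation}
Erd\H{o}s and Hall~\cite{ErHa78} proved that a second-order term of size at least a constant times $\log\log\log N$ is needed. Erd\H{o}s~\cite{Er73} conjectured that this term cannot be $o(\log\log N)$; see also~\cite{EP543}. The conjecture was settled by Ma and Tang~\cite{MaTa26}, who proved that
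\begin{equation}\label{eq:MT}
f(p)\ge\log_2p+\Bigl(\frac12+o(1)\Bigr)\log_2\log p
\end{equation}
for primes $p$. To our knowledge this is the best lower bound so far. They posed the following problem.

\begin{problem}[\cite{MaTa26}]\label{prob:MT}
Find $\displaystyle c_*:=\limsup_{N\to\infty}\frac{f(N)-\log_2N}{\log\log N}$.
\end{problem}

By \eqref{eq:ER} and \eqref{eq:MT}, $c_*$ lies between $\frac1{2\log2}$ and $\frac1{\log2}$. We show that the larger value is correct, and in fact that \eqref{eq:ER} is an equality for all $N$, prime or not.

\begin{theorem}\label{thm:main}
Fix $0<c<\frac1{10}$ and $\varepsilon>0$. Let $G$ be an abelian group of order $N\to\infty$, and let $A\subseteq G$ be a uniformly random $k$-element subset.
\begin{enumerate}
\item[(i)] If $G$ is cyclic and $2^k\le cN\log N$, then $\PP(\Sigma(A)=G)\to0$.
\item[(ii)] If $G$ is arbitrary and $2^k\ge(1+\varepsilon)N\log N$, then $\PP(\Sigma(A)=G)\to1$.
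\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:f}
As $N\to\infty$ through all positive integers,
\[
-\log_210-o(1)\le f(N)-\log_2N-\log_2\log N\le1+o(1).
\]
In particular $c_*=1/\log2$, and the upper limit in Problem~\ref{prob:MT} is a limit.
\end{corollary}

Part (i) comes from an asymptotic formula for the number of missed elements, which holds well beyond cyclic groups. Write $dG:=\{dg:g\in G\}$.

\begin{theorem}\label{thm:missed}
Let $G,N,A,k$ be as above, and let $\lambda:=2^k/N\ge1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $|6G|\ge N^{3/5}$ and $\lambda\le c\log N$, where $c<\frac1{10}$ is fixed;
\item[(b)] $|2G|\to\infty$ and $\lambda\le\frac1{18}\log|2G|$.
\end{enumerate}
Then, with probability tending to $1$,
\[
|G\setminus\Sigma(A)|=(1+o(1))Ne^{-\lambda}.
\]
\end{theorem}

Thus the covering threshold is $\log_2N+\log_2\log N+O_\delta(1)$ in every group with $|2G|\ge N^\delta$, and in particular in every abelian group of odd order. Some condition on $2G$ is necessary: in $(\Z/2\Z)^n$ the set $\Sigma(A)$ is the linear span of $A$, so $n+O(1)$ elements suffice.

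We expect that Theorem~\ref{thm:main}(i) holds for every $c<1$, which would match part (ii) exactly. We have not proved this; see Section~\ref{sec:concluding}.

\subsection{Proof overview and comparison with earlier work}

Erd\H{o}s and Hall~\cite{ErHa78} proved the formula of Theorem~\ref{thm:missed} for bounded $\lambda$, in groups with few elements of each fixed order. Ma and Tang~\cite{MaTa26} reached $\lambda\le(\log p)^{1/2-\varepsilon}$ in $\Z/p\Z$. Both papers estimate moments of the number of representations of a group element, and the moments that matter have order comparable to $\lambda$. In~\cite{MaTa26} the linearly dependent $r$-tuples of subsets are controlled by a union bound over about $2^{r^2}$ subspaces. This confines $r$ to the range $O(\sqrt{\log p})$ and is the source of the factor $\frac12$ in \eqref{eq:MT}.

We keep the second-moment strategy of these papers, but estimate the probability that an element is missed in a different way. First, we apply inclusion--exclusion only to \emph{independent} families of representations. The error then involves only an independent family together with one further representation, so families of larger corank never have to be counted. Sieving by independent families goes back to Schmidt's work on random lattices~\cite{Sch58}; for later developments see Kim~\cite{Kim} and Klartag~\cite{Kla26}.

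Second, we bound the expected number of additional vertices of $\{0,1\}^k$ in the affine span of $r$ random vertices, modulo a prime power. Over the reals this is the subject of a theorem of Odlyzko~\cite{Od88}. We borrow from that circle of ideas the separation of sparse and dense linear combinations, and the observation that a combination is determined by a few columns. Our bound (Lemma~\ref{lem:span}) loses a factor $C^r$ in place of $2^{r^2}$, and it is uniform in the modulus. These two features allow $\lambda$ of order $\log N$ and composite $N$.

For part (ii) of Theorem~\ref{thm:main} we use the squaring argument of Erd\H{o}s and R\'enyi~\cite{ErRe65}. The constant factor lost in that argument arises in the few steps where $2^k$ is comparable to $N$. We avoid the loss by reordering the random elements so that a favourable block of them is used for those steps.

\subsection{Paper organization}
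Section~\ref{sec:prelim} fixes notation and proves the lemmas on spans and on sieving. In Section~\ref{sec:proof} we pass to independent samples, deduce the lower bounds from a Poisson-type estimate (Proposition~\ref{prop:poisson}), prove that estimate, and then prove the upper bound. Section~\ref{sec:concluding} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\log$ for the natural logarithm. Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$ for a constant $C$, which is absolute unless a subscript shows its dependence. Asymptotic statements are uniform over the groups and the values of $k$ that satisfy their hypotheses.

Let $Q:=\{0,1\}^k$, and for $\omega\in Q$ put $\tilde\omega:=(1,\omega)\in\Z^{k+1}$. For $b\in(\Z/d\Z)^r$ define
\[
\tau(b):=\PP\bigl(b\cdot v\in\{0,1\}\bigr),
\]
where $v$ is uniform on $\{0,1\}^r$ and $b\cdot v$ is computed in $\Z/d\Z$. Finally, let
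\[
\mathcal D:=\{4,9\}\cup\{q:\ q\ge5\text{ prime}\}.
\]
A positive integer has no divisor in $\mathcal D$ if and only if it divides $6$.

\subsection{Auxiliary lemmas}
We start with a standard fact.

\begin{lemma}\label{lem:cube}
For a prime $q$, an affine subspace of $\F_q^n$ of dimension $s$ contains at most $2^s$ points of $\{0,1\}^n$.
\end{lemma}

\begin{proof}
The projection onto some set of $s$ coordinates is injective on the subspace.
\end{proof}

Next come two bounds of Littlewood--Offord type. The first is a modular version of a computation in \cite[Lemma~2.3]{MaTa26}.

\begin{lemma}\label{lem:LO}
Let $b\in(\Z/d\Z)^r$.
\begin{enumerate}
\item[(a)] If $d\ge3$ and $b$ has at least two nonzero entries, then $\tau(b)\le\frac34$.
\item[(b)] For every $\rho>\frac12$ there is an integer $w=w(\rho)\ge2$ such that $\tau(b)\le\rho$ whenever $d\in\mathcal D$ and $b$ has at least $w$ nonzero entries.
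\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha,\beta$ be two nonzero entries, and condition on the other coordinates of $v$. Then $b\cdot v$ takes the values $s,s+\alpha,s+\beta,s+\alpha+\beta$ with equal probability, for some $s$. If all four lay in $\{0,1\}$, we would have $\alpha=\beta=\pm1$ and $s+2\alpha=s$. This is impossible for $d\ge3$.

(b) Suppose that $b_1,\dots,b_w\ne0$. Fourier inversion on $\Z/d\Z$ gives
\[
\tau(b)\le\frac1d\sum_{j=0}^{d-1}\bigl|1+e^{2\pi ij/d}\bigr|\prod_{s=1}^w\Bigl|\cos\frac{\pi jb_s}d\Bigr|.
\]
The terms with $\gcd(j,d)>1$ contribute at most $\frac2d\le\frac25$ if $d$ is prime, at most $\frac12$ if $d=4$, and at most $\frac49$ if $d=9$. If $d\in\{4,9\}$, the other terms contribute at most $2\cos^w(\pi/9)$. If $d$ is prime, H\"older's inequality shows that they contribute at most
\[
\frac2d\sum_{j=1}^{d-1}\Bigl|\cos\frac{\pi j}d\Bigr|^w\le4\int_0^{1/2}\cos^w(\pi t)\,dt.
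\]
Both bounds tend to $0$ as $w\to\infty$, uniformly in $d$.
\end{proof}

The following lemma is our main counting tool.

\begin{lemma}\label{lem:span}
Let $d$ be a power of a prime $q$, let $\frac12<\rho<1$, and let $\eta_1,\dots,\eta_r$ be independent uniform elements of $Q$, where $r\ge1$. Let $Z$ be the number of $\omega\in Q$ such that
\[
\tilde\omega\equiv\sum_{i=1}^rb_i\tilde\eta_i\pmod d\qquad\text{for some $b\in(\Z/d\Z)^r$ with $\tau(b)\le\rho$}.
\]
Let $\mathcal I$ be the event that $\tilde\eta_1,\dots,\tilde\eta_r$ are linearly independent modulo $q$. Then
\[
\E[Z\ind_{\mathcal I}]\ll_\rho(2/\rho)^r\rho^k.
\]
\end{lemma}

\begin{proof}
Consider the matrix with rows $\tilde\eta_1,\dots,\tilde\eta_r$. Its columns are $v_0=(1,\dots,1)$ and independent uniform vectors $v_1,\dots,v_k\in\{0,1\}^r$. The variable $Z$ is at most the number of vectors $b$ satisfying
\begin{equation}\label{eq:b}
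\tau(b)\le\rho,\qquad b\cdot v_0=1,\qquad b\cdot v_t\in\{0,1\}\quad(1\le t\le k).
\end{equation}
Call an index $t$ a \emph{pivot} if $v_t$ is not in the span of $v_0,\dots,v_{t-1}$ modulo $q$. On $\mathcal I$ there are exactly $r$ pivots $0=t_1<\dots<t_r\le k$.

Fix such a sequence and put $g_s:=t_{s+1}-t_s-1$. The event that these are the pivots depends only on $v_0,\dots,v_{t_r}$. It requires each of the $g_s$ columns strictly between $t_s$ and $t_{s+1}$ to lie in an $s$-dimensional space determined by the earlier columns. By Lemma~\ref{lem:cube}, its probability is at most $\prod_{s=1}^{r-1}2^{-(r-s)g_s}$.

Condition on an outcome of $v_0,\dots,v_{t_r}$ in this event. The pivot columns form a matrix that is invertible modulo $q$, and hence modulo $d$. So $b$ is determined by the values $b\cdot v_{t_s}$, and there are at most $2^{r-1}$ candidates for a solution of \eqref{eq:b}. A candidate with $\tau(b)\le\rho$ satisfies the conditions with $t>t_r$ with probability at most $\rho^{k-t_r}$. Since $t_r=r-1+\sum_sg_s$, summing over the pivot sequences gives
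\begin{align*}
\E[Z\ind_{\mathcal I}]
&\le2^{r-1}\rho^{k-r+1}\prod_{s=1}^{r-1}\sum_{g\ge0}\Bigl(\frac{2^{-(r-s)}}\rho\Bigr)^g\\
&\le(2/\rho)^{r-1}\rho^k\prod_{i\ge1}\Bigl(1-\frac{2^{-i}}\rho\Bigr)^{-1}.
\end{align*}
The last product is finite because $\rho>\frac12$.
\end{proof}

We use inclusion--exclusion in the following form.

\begin{lemma}\label{lem:sieve}
Let $\mathcal F$ be a nonempty family of subsets of $Q$ that is closed under taking subsets, and let $S\subseteq Q$. Let $J$ be the number of pairs $(F,\omega)$ with $F\in\mathcal F$, $F\cup\{\omega\}\notin\mathcal F$ and $F\cup\{\omega\}\subseteq S$. Then
\[
\Bigl|\ind_{\{S=\varnothing\}}-\sum_{F\in\mathcal F,\ F\subseteq S}(-1)^{|F|}\Bigr|\le J.
\]
\end{lemma}

\begin{proof}
This is clear if $S=\varnothing$. Otherwise fix $\omega\in S$. Each term $F$ containing $\omega$ cancels with the term $F\setminus\{\omega\}$. The terms that survive are those with $F\cup\{\omega\}\notin\mathcal F$, and there are at most $J$ of them.
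\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

\subsection{The independent model}\label{sec:iid}
Let $a_1,a_2,\dots$ be independent uniform elements of $G$. For $\omega\in Q$ write $\sigma(\omega):=\sum_{i=1}^k\omega_ia_i$, and put
\[
U_k:=G\setminus\sigma(Q),\qquad u_k:=\frac{|U_k|}N,\qquad\lambda_k:=\frac{2^k}N.
\]
With probability at least $1-k^2/N$ the elements $a_1,\dots,a_k$ are distinct. Conditionally on this, they form a uniform $k$-element set $A$, and $U_k=G\setminus\Sigma(A)$. Moreover, $\PP(\Sigma(A)=G)$ is nondecreasing in $k$, so only values $k=O(\log N)$ need to be considered. It therefore suffices to prove our theorems with $U_k$ in place of $G\setminus\Sigma(A)$.

Since $U_{k+1}=U_k\cap(U_k+a_{k+1})$, averaging over $a_{k+1}$ gives the identity of Erd\H{o}s and R\'enyi,
\begin{equation}\label{eq:square}
\E[u_{k+1}\mid a_1,\dots,a_k]=u_k^2.
\end{equation}
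In particular, the second moment of $u_k$ is the first moment of $u_{k+1}$.

\subsection{The lower bounds via a Poisson-type estimate}

\begin{proposition}\label{prop:poisson}
Let $G$ be an abelian group of order $N\ge2$, and suppose that $\lambda:=\lambda_k\ge1$. Then
\begin{equation}\label{eq:P1}
\bigl|\E u_k-e^{-\lambda}\bigr|\ll\frac{e^{2\lambda}}{|2G|}+ke^{8\lambda/3}\Bigl(\frac34\Bigr)^k.
\end{equation}
Moreover, for $\frac12<\rho<1$ and $w=w(\rho)$ as in Lemma~\ref{lem:LO},
\begin{equation}\label{eq:P2}
\bigl|\E u_k-e^{-\lambda}\bigr|\ll_\rho\frac{e^{2\lambda}}{|6G|}+k\lambda^we^{\lambda}\Bigl(\frac34\Bigr)^k+ke^{2\lambda/\rho}\rho^k.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:missed}, assuming Proposition~\ref{prop:poisson}]
Let $j\in\{k,k+1\}$. Then $2^j\ge N$, $j=O(\log N)$ and $\lambda_j\le2\lambda$. We claim that
\begin{equation}\label{eq:rel}
e^{\lambda_j}\,\E u_j=1+o(1).
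\end{equation}
In case (a) we have $e^{\lambda_j}\le N^{2c}$, so \eqref{eq:P2} gives
\[
\bigl|e^{\lambda_j}\E u_j-1\bigr|\ll_\rho N^{6c-3/5}+N^{4c-\log_2(4/3)+o(1)}+N^{2c(1+2/\rho)+\log_2\rho+o(1)}.
\]
The first two exponents are negative, because $c<\frac1{10}$ and $\log_2(4/3)>0.415$. As $\rho$ decreases to $\frac12$, the quantity $2c(1+2/\rho)+\log_2\rho$ tends to $10c-1<0$. So a suitable fixed $\rho$ gives \eqref{eq:rel}.

In case (b) we have $e^{\lambda_j}\le|2G|^{1/9}\le N^{1/9}$, so \eqref{eq:P1} gives
\[
\bigl|e^{\lambda_j}\E u_j-1\bigr|\ll|2G|^{-2/3}+N^{11/27-\log_2(4/3)+o(1)}.
\]
This is $o(1)$ because $11/27<0.408$, and the claim follows.

By \eqref{eq:square} and \eqref{eq:rel}, we have $\E u_k=(1+o(1))e^{-\lambda}$ and
\[
\Var(u_k)=\E u_{k+1}-(\E u_k)^2=o(e^{-2\lambda}).
\]
Chebyshev's inequality now shows that $u_k=(1+o(1))e^{-\lambda}$ with probability tending to $1$.
\end{proof}

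\begin{proof}[Proof of Theorem~\ref{thm:main}(i), assuming Proposition~\ref{prop:poisson}]
By monotonicity we may take the largest $k$ with $2^k\le cN\log N$. Then $\lambda_k\ge1$ for large $N$. A cyclic group has $|6G|\ge N/6$, so Theorem~\ref{thm:missed}(a) applies. It shows that $G\setminus\Sigma(A)$ is nonempty with probability tending to $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:poisson}}
Let $x$ be uniform on $G$ and independent of the $a_i$, and set
\[
S:=\{\omega\in Q:\ \sigma(\omega)=x\}.
\]
Then $\E u_k=\PP(S=\varnothing)$. Call a set or a tuple of points $\eta\in Q$ \emph{free} if the vectors $\tilde\eta$ are linearly independent modulo every prime dividing $N$. Subsets of free sets are free, every set with at most one point is free, and the entries of a free tuple are distinct.

\begin{lemma}\label{lem:prob}
Let $F\subseteq Q$ be free with $|F|=r$. Then $\PP(F\subseteq S)=N^{-r}$. If $F\cup\{\omega\}$ is not free, then there is a divisor $d=d(F,\omega)>1$ of $N$ such that $\tilde\omega$ is congruent modulo $d$ to an integer combination of the vectors $\tilde\eta$ $(\eta\in F)$, and
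\[
\PP\bigl(F\cup\{\omega\}\subseteq S\bigr)=\frac{N^{-r}}{|dG|}.
\]
\end{lemma}

\begin{proof}
Let $M:=(\Z/N\Z)^{k+1}$ and define $\varphi\colon M\to G$ by
\[
\varphi(z_0,\dots,z_k):=-z_0x+z_1a_1+\dots+z_ka_k.
\]
This is a uniformly random homomorphism, so its values on any basis of $M$ are independent and uniform. Also, $\omega\in S$ if and only if $\varphi(\tilde\omega)=0$.

Vectors that are independent modulo a prime $q$ extend to a basis modulo any power of $q$. By the Chinese remainder theorem, the vectors $\tilde\eta$ $(\eta\in F)$ therefore extend to a basis of $M$, say by adjoining $e_1,\dots,e_{k+1-r}$. This proves the first assertion.

Now write $\tilde\omega=\sum_{\eta\in F}b_\eta\tilde\eta+\sum_jy_je_j$ in $M$, and put
\[
d:=\gcd(N,y_1,\dots,y_{k+1-r}).
\]
Then $\tilde\omega\equiv\sum_\eta b_\eta\tilde\eta\pmod d$, and $d>1$ because $F\cup\{\omega\}$ is not free. Conditionally on $F\subseteq S$, the element $\varphi(\tilde\omega)=\sum_jy_j\varphi(e_j)$ is uniform on the subgroup $\sum_jy_jG=dG$.
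\end{proof}

Let $\eta_1,\eta_2,\dots$ be independent uniform elements of $Q$, and let $\pi_r$ be the probability that $(\eta_1,\dots,\eta_r)$ is free. If this tuple is free, put $F:=\{\eta_1,\dots,\eta_r\}$ and
\[
\Delta_r:=\sum_{\omega:\ F\cup\{\omega\}\text{ is not free}}\frac1{|d(F,\omega)G|}.
\]
Otherwise put $\Delta_r:=0$. Each free $r$-element set arises from $r!$ of the $2^{kr}$ tuples. Hence, applying Lemma~\ref{lem:sieve} to the family of free sets, taking expectations and using Lemma~\ref{lem:prob}, we obtain
\begin{equation}\label{eq:master}
\Bigl|\E u_k-\sum_{r\ge0}\frac{(-\lambda)^r}{r!}\pi_r\Bigr|\le\sum_{r\ge1}\frac{\lambda^r}{r!}\E\Delta_r.
\end{equation}
We will use several times that at most $\log_2N\le k$ prime powers greater than $1$ divide $N$.

\smallskip
\noindent\emph{The main term.}
If the tuple is not free, then for some prime $q\mid N$ and some $2\le i\le r$, the point $\eta_i$ lies in the affine span of $\eta_1,\dots,\eta_{i-1}$ modulo $q$. By Lemma~\ref{lem:cube},
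\[
0\le1-\pi_r\le k\sum_{i=2}^r2^{i-2-k}\le k2^{r-k}
\]
for every $r\ge0$. Therefore
\begin{equation}\label{eq:mainterm}
\sum_{r\ge0}\frac{(-\lambda)^r}{r!}\pi_r=e^{-\lambda}+O\bigl(ke^{2\lambda}2^{-k}\bigr).
\end{equation}
This error is absorbed by the last term of \eqref{eq:P1}, and also by the last term of \eqref{eq:P2}.

\smallskip
\noindent\emph{The error term in \eqref{eq:P1}.}
Consider a point $\omega$ that contributes to $\Delta_r$. Note that $\omega\notin F$. If $d'>1$ divides $d(F,\omega)$, then
\begin{equation}\label{eq:comb}
\tilde\omega\equiv\sum_{i=1}^rb_i\tilde\eta_i\pmod{d'}
\end{equation}
for some $b\in(\Z/d'\Z)^r$. The first coordinate gives $\sum_ib_i=1$. Thus $b$ has at least two nonzero entries, for otherwise $\omega$ would equal one of the $\eta_i$.

If $d(F,\omega)=2$, then $\omega$ lies in the affine span of $F$ modulo $2$. By Lemma~\ref{lem:cube}, such points contribute at most $2^{r-1}/|2G|$ to $\Delta_r$. In every other case, $d(F,\omega)$ has a divisor $d'$ that is $4$ or an odd prime, and the vector $b$ in \eqref{eq:comb} satisfies $\tau(b)\le\frac34$ by Lemma~\ref{lem:LO}(a). We bound the weight $1/|d(F,\omega)G|$ by $1$ and apply Lemma~\ref{lem:span}, with $\rho=\frac34$, to each of the at most $k$ possible values of $d'$. This gives
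\[
\E\Delta_r\ll\frac{2^r}{|2G|}+k\Bigl(\frac83\Bigr)^r\Bigl(\frac34\Bigr)^k.
\]
Inserting this and \eqref{eq:mainterm} into \eqref{eq:master} proves \eqref{eq:P1}.

\smallskip
\noindent\emph{The error term in \eqref{eq:P2}.}
If $d(F,\omega)\in\{2,3,6\}$, then $|d(F,\omega)G|\ge|6G|$, and $\omega$ lies in the affine span of $F$ modulo $2$ or modulo $3$. Such points contribute at most $2^r/|6G|$ to $\Delta_r$.

In every other case \eqref{eq:comb} holds for some $d'\in\mathcal D$ dividing $N$. Fix $d'$, and let $I$ be the support of $b$. If $|I|\ge w$, then $\tau(b)\le\rho$ by Lemma~\ref{lem:LO}(b). By Lemma~\ref{lem:span}, the expected contribution of these points is $O_\rho((2/\rho)^r\rho^k)$. If $2\le|I|<w$, we apply Lemma~\ref{lem:LO}(a) and Lemma~\ref{lem:span} to the shorter tuple $(\eta_i)_{i\in I}$, which is free whenever the whole tuple is. For each fixed $I$, the expected contribution is $O((8/3)^w(3/4)^k)$. Summing over $I$ and $d'$ gives
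\[
\E\Delta_r\ll_\rho\frac{2^r}{|6G|}+k\Bigl(\frac34\Bigr)^k\sum_{i<w}\binom ri+k\Bigl(\frac2\rho\Bigr)^r\rho^k.
\]
Since $\sum_r\binom ri\lambda^r/r!=e^\lambda\lambda^i/i!$ and $\lambda\ge1$, inserting this and \eqref{eq:mainterm} into \eqref{eq:master} proves \eqref{eq:P2}.\qed

\subsection{The upper bound}
The next lemma is the argument of Erd\H{o}s and R\'enyi~\cite{ErRe65}.

\begin{lemma}\label{lem:ER}
Let $k_0\le k$ and $K\ge1$. With probability at least $1-1/K$,
\[
u_k\le(4Ku_{k_0})^{2^{k-k_0}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:square} and Markov's inequality, the bound $u_{k_0+i}\le K2^iu_{k_0+i-1}^2$ fails with probability at most $2^{-i}/K$. If it holds for all $i\ge1$, then
\[
u_k^{2^{-(k-k_0)}}\le u_{k_0}\prod_{i\ge1}(K2^i)^{2^{-i}}=4Ku_{k_0}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:upper}
Fix $0<\theta<\frac13$. If $N$ and $\lambda_k$ are sufficiently large in terms of $\theta$, then for every abelian group $G$ of order $N$,
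\[
\PP\bigl(u_k\le e^{-(1-3\theta)\lambda_k}\bigr)\ge1-3\theta.
\]
\end{proposition}

\begin{proof}
Choose $\ell$ so that $\mu:=\lambda_\ell$ satisfies $\theta^2/2<\mu\le\theta^2$. We call $a_1,\dots,a_\ell$ the \emph{base}. Two distinct subsets of the base indices have the same sum with probability $1/N$. So the number $Y$ of such coincident pairs satisfies $\E Y\le4^\ell/N\le\theta^22^\ell$. The base has at least $2^\ell-Y$ distinct subset sums. By Markov's inequality, with probability at least $1-\theta$,
\begin{equation}\label{eq:base}
u_\ell\le1-(1-\theta)\mu\le e^{-(1-\theta)\mu}.
\end{equation}

Put $\gamma:=\theta^3/4$. For an integer $t\ge1$, let
\[
m:=\bigl\lceil\gamma^{-t}\log(1/\theta)\bigr\rceil,\qquad K:=m/\theta.
\]
Since $\log(4K)=O_\theta(t)$, we can fix $t$, depending only on $\theta$, so that
\begin{equation}\label{eq:t}
\log(4K)\le\theta^32^{t-1}\le\theta\lambda_{\ell+t}.
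\end{equation}
As $\lambda_k$ is large, we have $k\ge\ell+mt$. Choose $m$ disjoint blocks of $t$ indices each from $\{\ell+1,\dots,k\}$. Call a block \emph{good} if the proportion of $G$ missed by the subset sums of the base together with that block is at most $e^{-(1-2\theta)\lambda_{\ell+t}}$.

Condition on a base satisfying \eqref{eq:base}, and adjoin the elements of one block in turn. By \eqref{eq:square} and Markov's inequality, each step replaces the missed proportion $u$ by a value at most $e^{\theta\mu}u^2$ with conditional probability at least $1-e^{-\theta\mu}\ge\gamma$. If this happens at all $t$ steps, the final proportion is at most
\[
(e^{\theta\mu}u_\ell)^{2^t}\le e^{-(1-2\theta)\lambda_{\ell+t}}.
\]
So each block is good with probability at least $\gamma^t$. Given the base, the blocks are independent. Hence the probability that none is good is at most $(1-\gamma^t)^m\le\theta$.

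For each of the $m$ blocks, reorder $a_1,\dots,a_k$ so that the base comes first and that block comes next. This is a fixed permutation, so it preserves the joint distribution, and it does not change $u_k$. Apply Lemma~\ref{lem:ER} with $k_0=\ell+t$ to each of these orderings. All $m$ conclusions hold with probability at least $1-m/K=1-\theta$.

Altogether, with probability at least $1-3\theta$, there is a good block for which the conclusion of Lemma~\ref{lem:ER} holds. In that case \eqref{eq:t} gives
\[
u_k\le\bigl(4Ke^{-(1-2\theta)\lambda_{\ell+t}}\bigr)^{2^{k-\ell-t}}\le e^{-(1-3\theta)\lambda_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take any $\theta>0$ with $(1-3\theta)(1+\varepsilon)>1$. For large $N$, Proposition~\ref{prop:upper} shows that $u_k<1/N$, and hence $U_k=\varnothing$, with probability at least $1-3\theta$. Since $\theta$ can be arbitrarily small, the result follows.
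\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:f}]
Fix $0<c<\frac1{10}$ and $\varepsilon>0$, and let $N$ be large. Theorem~\ref{thm:main}(i), applied to $\Z/N\Z$, gives $2^{f(N)}>cN\log N$. Theorem~\ref{thm:main}(ii) gives $f(N)\le\lceil\log_2((1+\varepsilon)N\log N)\rceil$. Now let $c\to\frac1{10}$ and $\varepsilon\to0$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

For groups with $|2G|\ge N^\delta$, where $\delta>0$ is fixed, the hypothesis of Theorem~\ref{thm:main}(ii) can be weakened to the coupon-collector condition
\[
\frac{2^k}N-\log N\to\infty.
\]
To see this, assume by monotonicity that $\lambda_k\le4\log N$, and let $k_0$ be the largest integer with $\lambda_{k_0}\le\frac\delta{18}\log N$. Then $2^{k-k_0}\le144/\delta$. By Theorem~\ref{thm:missed}(b) and Lemma~\ref{lem:ER}, for each fixed $K\ge1$ we have
\[
u_k\le(8K)^{144/\delta}e^{-\lambda_k}<1/N
\]
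with probability at least $1-1/K-o(1)$.

What remains open about $f(N)$ is the bounded term, and the natural question is the following.

\begin{problem}\label{prob:sharp}
Does Theorem~\ref{thm:main}(i) hold for every $c<1$?
\end{problem}

A positive answer would give $f(N)=\lceil\log_2(N\log N)+o(1)\rceil$. The first moment is consistent with this. Indeed, \eqref{eq:square} and Jensen's inequality give $\E|U_k|\ge N(1-1/N)^{2^k}$, which tends to infinity when $\lambda_k\le c\log N$ with $c<1$.

The constant $\frac1{10}$ can probably be increased by keeping track of signs in the error term of \eqref{eq:master}. However, the variance calculation above cannot by itself settle Problem~\ref{prob:sharp} for all $N$. If $N$ is even, then all of $a_1,\dots,a_k$ lie in a given subgroup of index $2$ with probability $2^{-k}$. Hence $\E u_k^2\ge2^{-k-2}$, which is much larger than $e^{-2\lambda_k}$ once $\lambda_k\ge(\frac12+\varepsilon)\log N$.

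\end{document}
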